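# On Approximating $r$-Guarding in Orthogonal Polygons with Holes

Claude

*Autonomous unpublished manuscript*

## Abstract

A point $g$ of an orthogonal polygon $r$-guards a point $p$ if the axis-aligned rectangle with corners $g$ and $p$ stays inside the polygon. Without holes, a smallest set of $r$-guards can be found in polynomial time. With holes the problem is NP-hard, and Biedl and Mehrabi asked whether it is APX-hard or has a PTAS.

We show that it has no constant-factor approximation unless P = NP, and we determine the best possible factor up to lower-order terms. For polygons with $n$ vertices, it is NP-hard to achieve the factor $(\log n)^{1/5}$. For every $\eta>0$, the factor $(\log n)^{1-\eta}$ cannot be achieved unless NP = ZPP. This holds even though guards may stand anywhere and the whole polygon must be guarded. We give a nearly matching $O(\log(h+2))$-approximation for polygons with $h$ holes.

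## 1 Introduction

The art gallery problem asks for a smallest set of points from which all of a polygon can be seen [20]. With line-of-sight visibility it is NP-hard [15], and in polygons with holes it is essentially as hard to approximate as Set Cover [7].

For orthogonal polygons, more restrictive kinds of visibility have been studied in the hope of better algorithms. Rectangular visibility is a notable success, since it makes the problem polynomial in polygons without holes. We study how much of this advantage survives when holes are allowed.

**Definitions and Model.** Throughout, $P$ is a closed orthogonal polygon with $n$ vertices and $h$ holes. It is *simple* if $h=0$. Let $R(g,p)$ be the smallest axis-aligned rectangle containing $g$ and $p$. Point $g$ *$r$-guards* $p$ if $R(g,p)\subseteq P$. The *rGuarding problem* asks for a smallest set of points that together $r$-guard all of $P$. We denote its size by $\mathrm{opt}(P)$.

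One may or may not allow $R(g,p)$ to be a *degenerate* rectangle, i.e., a segment that lies in no rectangle of positive area inside $P$ [3]. Our results hold under both conventions. The *pixels* of $P$ are the rectangles obtained by extending both edges at every reflex vertex until they reach the boundary. We write $[k]=\{0,\dots,k-1\}$, and $\log$ has base 2.

**Related Results.** Keil [14] introduced rGuarding in 1986. Worman and Keil [22] solved it in polynomial time for simple polygons, by reducing it to clique cover in a perfect graph. For simple polygons there are also a linear-time 3-approximation [16] and a quadratic-time algorithm in a preprint of Mezei [18].

With holes, the problem is NP-hard for polyominoes [13] and for thin polygons [3]. Biedl and Mehrabi [3] gave a fixed-parameter algorithm in the number of holes plus the thickness. They asked whether the problem with many holes is APX-hard or has a PTAS, and raised the question of APX-hardness again in [4]. We know of no earlier hardness of approximation for rGuarding. The greedy Set Cover algorithm gives the factor $O(\log n)$. For the related model of sliding cameras, a constant factor is possible even with holes [2].

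The reduction for line-of-sight visibility [7] draws an arbitrary set system inside a polygon. This cannot be done here, because $r$-visibility has bounded VC-dimension regardless of the number of holes (see Lemma 5.1). Our construction instead starts from the rectangles that Pach and Tardos [21] used for their lower bounds on $\varepsilon$-nets. Elbassioni, Gajjala and Ray [8] recently turned gaps from [21] into super-constant hardness for stabbing and hitting problems in three or more dimensions. In those problems the solution must come from a given candidate set.

**Our Results.** We answer the question of Biedl and Mehrabi. It is NP-hard to approximate rGuarding within $(\log n)^{1/5}$, and the factor $(\log n)^{1-\eta}$ is impossible unless NP = ZPP (Theorem 4.7). The hard polygons are rectangles with square and L-shaped holes. The same construction shows that the optimum can exceed the fractional optimum by a factor $\Omega(\log n/(\log\log n)^2)$.

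We also give an $O(\log(h+2))$-approximation (Theorem 5.3). Thus the approximation threshold is $(\log h)^{1\pm o(1)}$, unless NP = ZPP.

The difficulty in the lower bound is that we control neither where guards stand nor which points need guarding. Section 2 reduces the polygon to a covering problem on point sets. Section 3 builds a gadget in which a freely placed guard is not much better than an intended one. Section 4 combines it with Label Cover.

We borrow three ideas. Rectangles described by digit prefixes, whose presence depends on one digit of each coordinate, come from [21]. Decoding a small cover into short lists of labels follows [10, 17]. The Cauchy–Schwarz argument in Appendix A is that of Babai, Nisan and Szegedy [1].

## 2 From Point Sets to Polygons

Write $p\prec p'$ if $p$ is strictly smaller than $p'$ in both coordinates. Let $O$ be a finite point set with distinct $x$-coordinates and distinct $y$-coordinates, and let $W\subseteq O$. A point $g$ of the plane *covers* $w\in W$ if $g\prec w$ and no $o\in O$ satisfies $g\prec o\prec w$. Let $\mathrm{cov}(O,W)$ be the least number of points that together cover $W$.

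We build a polygon $P$ from $(O,W)$. Replace the coordinates by their ranks $1,\dots,|O|$, and start with the square $[0,3|O|+3]^2$. For each $o=(i,j)\in O$, let $S_o=[3i,3i+2]\times[3j,3j+2]$.

- If $o\notin W$, then $S_o$ becomes a hole.
- If $o\in W$, then the lower-left unit square of $S_o$ stays in $P$ and is called the *pocket* of $o$. The rest of $S_o$ becomes an L-shaped hole.

**Lemma 2.1.** *Suppose that vertical lines split $O$ into $k$ groups, each totally ordered by $\prec$.*

*(a) For each $g\in P$, some point of the plane covers every $w\in W$ whose pocket has its center $r$-guarded by $g$.*

*(b) For each point $g$ of the plane, some point of $P$ $r$-guards the pockets of all points covered by $g$.*

*(c) There are $2k$ points that together $r$-guard all of $P$ outside the pockets.*

*Proof.* (a) Let $i_0$ and $j_0$ be the least integers with $g_x\le 3i_0+1$ and $g_y\le 3j_0+1$. Put $\hat g=(i_0-\frac12,j_0-\frac12)$. Suppose that $g$ $r$-guards the center $c$ of the pocket of $w=(i,j)$. The two arms of the hole force $g_x\le 3i+1$ and $g_y\le 3j+1$, so $\hat g\prec w$. If $\hat g\prec o\prec w$ for some $o\in O$, then $R(g,c)$ contains the center of the upper-right unit square of $S_o$. That point is inside a hole, so no such $o$ exists.

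(b) We may assume that $g=(i-\frac12,j-\frac12)$ for some $i,j\in\{1,\dots,|O|\}$. Use the point $(3i-\frac12,3j-\frac12)$. If $g$ covers $w$, then the rectangle from this point to any point in the pocket of $w$ meets no $S_o$ with $o\neq w$. It meets $S_w$ only in the pocket.

(c) Separate the groups by vertical lines that run halfway between consecutive squares $S_o$. Put guards at the top-left and bottom-right corners of each of the $k$ strips. Suppose that a point $p$ of a strip is $r$-guarded by neither of its two guards.

Since the top-left guard fails, some square in the strip has its left side left of $p$ and its top side above $p$. Since the other guard fails, some square has its right side right of $p$ and its bottom side below $p$. Of two different squares in the strip, one lies entirely left of and below the other. So the two squares coincide and $p$ is interior to that square. Hence $p$ lies in a pocket. ∎

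The squares $S_o$ keep distance at least $\frac12$ from the sides of the strips, so (b) and (c) use no degenerate rectangles. We therefore have:

**Corollary 2.2.** $\mathrm{cov}(O,W)\le \mathrm{opt}(P)\le \mathrm{cov}(O,W)+2k$.

## 3 A Layered Gadget

The gadget consists of points, called threads, and several layers of rectangles, called boxes. The threads in a box will form a descending sequence, so that one point can cover them all. A single point will be able to do this for one box in every layer. Nevertheless, many boxes will be needed to catch all threads.

Fix a sufficiently large power of two $K$, an integer $q$ with $2\le q\le K$, and $\gamma=1/(100K)$.

### 3.1 Threads and Boxes

A *format with $s$ layers* is a sequence of digit positions, each with its own radix, in which positions $t_1<\dots<t_s$ are marked. The marked positions have radix $q$. The $3s$ positions $t_j-1,t_j,t_j+1$ exist and are distinct. Let $Z$ be the set of strings in this format, and let $D=|Z|$.

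We consider pairs $(x,y)\in Z\times Z$. The *$x$-strings* are compared lexicographically starting from the first position. The *$y$-strings* are compared starting from the last position.

A *box in layer $j$* is the set of all pairs with given digits of $x$ up to position $t_j$ and given digits of $y$ from position $t_j$ on, inclusive. Each layer partitions $Z\times Z$ into $qD$ boxes. The *color* of the box is $x_{t_j}-y_{t_j}\bmod q$, and the box is *active* if its color is not 0. Let $\mathrm{skip}(w)$ be the number of layers in which the box of the pair $w$ is not active.

If pairs carry non-negative weights, then the *load* of an $x$-string is the total weight of the pairs with that $x$-string. Loads of $y$-strings are defined in the same way.

A *gadget* with *degree* $\Delta$ and *error* $\varepsilon$ is a format together with a set $T$ of pairs, called *threads*, such that the following hold.

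- **(G1)** If two threads share a box, then one has the strictly smaller $x$-string and the other has the strictly smaller $y$-string.
- **(G2)** Every thread has $x_i=y_i\neq0$ at all positions $i=t_j\pm1$.
- **(G3)** Every $x$-string and every $y$-string belongs to at most $\Delta$ threads.
- **(G4)** For every set $C$ of active boxes, there is a weighting $\omega\geq0$ of the threads that lie in no box of $C$ such that all loads are at most 1, and
$$\sum_w\omega(w)\ge(1-\varepsilon)D,\qquad \sum_w\omega(w)\,\mathrm{skip}(w)\le\frac{2|C|}{q-1}+\varepsilon sD.$$

Property (G2) is what lets one point serve all layers.

**Lemma 3.1.** *Assume (G2), and let $c_1,\dots,c_s$ be non-zero colors. There is a set of $D$ pairs with the following property. Every box of color $c_j$ in layer $j$ contains one of these pairs whose two strings are strictly smaller than those of every thread in the box. For any one thread, the pairs obtained for different layers are different.*

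*Proof.* For $y\in Z$, obtain $\varphi(y)$ by adding $1$ at position $t_j-1$, adding $c_j$ at position $t_j$, and subtracting $1$ at position $t_j+1$, for all $j$. Each operation is done modulo the radix. Take the pairs $(\varphi(y),y)$.

Since $\varphi$ permutes the values of each digit separately, a box of color $c_j$ in layer $j$ contains exactly one such pair $(\hat x,\hat y)$. Let $(x,y)$ be a thread in this box, and put $t=t_j$. By (G2),
$$\hat x_{t+1}=y_{t+1}-1=x_{t+1}-1\quad\text{and}\quad \hat y_{t-1}=x_{t-1}-1=y_{t-1}-1,$$
with no wrap-around. These are the most significant digits that the box does not fix, so $\hat x<x$ and $\hat y<y$. The first position where $\hat x$ differs from $x$ is $t_j+1$, which gives the last claim. ∎

### 3.2 One Layer

**Lemma 3.2.** *There is a gadget with one layer, $D=q(100K)^2$, degree $K$ and error $2\gamma$.*

*Proof.* Use three positions with radices $100K,q,100K$. The threads are all pairs $x=(p,a,p')$, $y=(p,b,p')$ with $p,p'\ne0$. A box contains at most one thread, and (G1)–(G3) are clear.

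For (G4), fix $p,p'\neq0$ and name the threads by $(a,b)$. Do the following for each two-element set $\{a,b\}\subseteq[q]$. If neither $(a,b)$ nor $(b,a)$ is in a box of $C$, add weight $1/(q-1)$ to both. Otherwise add this weight to $(a,a)$ and to $(b,b)$, whose boxes are not active.

Every string with $p,p'\neq0$ gets load exactly 1, so the total weight is $(1-\gamma)^2D$. Each box of $C$ moves weight at most $2/(q-1)$ to threads with a skip. ∎

### 3.3 Doubling the Number of Layers

Let $T$ be a gadget with $s\le K/2$ layers, degree $\Delta$ and error $\varepsilon$. Let $Q$ be a positive integer. The new format consists of two copies of the old one, with a new position of radix $Q$ before, between and after them. It has $D'=Q^3D^2$ strings, $s$ *left* layers and $s$ *right* layers.

Take $\kappa=(a,b,\lambda,\rho)\in[Q]^4$ and threads $w=(x,y)$ and $w'=(x',y')$. The *candidate* $(\kappa,w,w')$ is the pair
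$$X=(a,\;x,\;\rho,\;x',\;\lambda),\qquad Y=(\bar\rho,\;y,\;\bar\lambda,\;y',\;b),$$
where $\bar\rho=Q-1-\rho$ and $\bar\lambda=Q-1-\lambda$. Its box in a left layer is specified by $a,b,\lambda,y'$ and the old box of $w$. Its box in a right layer is specified by $a,b,\rho,x$ and the old box of $w'$.

A set $C$ of new active boxes therefore splits into sets $C_{a,b,\lambda,y'}$ and $C'_{a,b,\rho,x}$ of old active boxes. Fix weightings $\omega_{a,b,\lambda,y'}$ and $\omega'_{a,b,\rho,x}$ for these sets by (G4), and define
$$\omega_C(\kappa,w,w')=\frac1Q\;\omega_{a,b,\lambda,y'}(w)\;\omega'_{a,b,\rho,x}(w').\tag{3.1}$$

**Lemma 3.3.** *The weighting $\omega_C$ vanishes on the boxes of $C$ and has loads at most 1. Its total weight is at least $(1-2\varepsilon)D'$, and $\sum\omega_C\cdot\mathrm{skip}\le 2|C|/(q-1)+2\varepsilon sD'$.*

*Proof.* The first claim is immediate. For the load of a string $Y$, the values $b,\lambda,\rho,y,y'$ are fixed. Summing the last factor of (3.1) over the threads $w'$ with $y$-string $y'$ gives at most 1. Summing the middle factor over the threads $w$ with $y$-string $y$ then gives at most 1. The sum over $a$ cancels $1/Q$. The load of a string $X$ is bounded symmetrically, summing over $b$ last.

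For the total weight, fix $\kappa,x,y'$. Let $\ell$ be the load of $x$ under $\omega_{a,b,\lambda,y'}$, and let $\ell'$ be the load of $y'$ under $\omega'_{a,b,\rho,x}$. The candidates with these values have weight $\ell\ell'/Q\ge(\ell+\ell'-1)/Q$. Over the $Q^4D^2$ choices of $\kappa,x,y'$, both $\ell$ and $\ell'$ have average at least $1-\varepsilon$.

Finally, summing out $w'$ shows that the skips in left layers contribute at most
$$\frac1Q\sum_{\kappa,\,y'}\Big(\frac{2|C_{a,b,\lambda,y'}|}{q-1}+\varepsilon sD\Big).$$
Each left box of $C$ is counted for $Q$ values of $\rho$, and the second terms add up to $\varepsilon sD'$. The right layers are symmetric. ∎

The set of all candidates violates (G1), so we keep only some of them. For every $x$-string, number the old threads that have it by distinct elements of $[\Delta]$. Do the same for every $y$-string.

Call $(\kappa,x,y')$ the *index* of a candidate. A *rule* $f$ assigns an element of $[\Delta]^2$ to every index. We keep a candidate if the number of $w$ at $x$ and the number of $w'$ at $y'$ form the pair that $f$ assigns to its index. Let $T'$ be the set of kept candidates. It contains at most one candidate of each index.

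A *test* is one of the following functions $\theta$ on candidates:

- the indicator that $X$ lies in a given set of strings;
- the indicator that $Y$ lies in a given set of strings;
- the function $\mathrm{skip}/(2s)$.

The rule is *fair* if, for all $C$ and all tests $\theta$,
$$\Big|\,\Delta^2\sum_{T'}\omega_C\,\theta-\sum_{\text{all candidates}}\omega_C\,\theta\,\Big|\le\gamma D'.\tag{3.2}$$

**Lemma 3.4.** *For every rule, $T'$ satisfies (G1) and (G2). If the rule is fair, then $T'$ satisfies (G4) with error $2\varepsilon+3\gamma$.*

*Proof.* Property (G2) is inherited. For (G1), take two kept candidates in one left box. They agree on $a,b,\lambda,y'$. If their threads $w$ differ, then $x$ decides the order of the strings $X$, and $y$ decides the order of the strings $Y$. These orders are opposite by (G1) for $T$. If their threads $w$ are equal, then they differ in $\rho$, since otherwise they would have the same index. Now $\rho$ decides the order of the strings $X$, and $\bar\rho$ decides the order of the strings $Y$.

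Two kept candidates in one right box agree on $a,b,\rho,x$. The same argument applies, with $w'$ and $\lambda$ in place of $w$ and $\rho$.

For (G4), put the weights $\Delta^2\omega_C$ on $T'$. By (3.2) and Lemma 3.3, the total weight is at least $(1-2\varepsilon-\gamma)D'$. The weighted number of skips is at most $2|C|/(q-1)+(\varepsilon+\gamma)2sD'$.

Let $A$ be the set of strings $X$ whose load now exceeds 1. By (3.2), their loads add up to at most $|A|+\gamma D'$. So we can lower these loads to 1 by removing weight at most $\gamma D'$. Do the same for the strings $Y$. ∎

The next lemma supplies fair rules. It is proved in Appendix A.

**Lemma 3.5.** *(a) Let $Q=10^5K^4\Delta^2$. With probability at least $1-e^{-K^2}-2D'e^{-Q/3}$, a uniformly random rule is fair and $T'$ has degree $2Q$.*

*(b) Let $\Delta$ and $Q$ be powers of two with $Q\ge2\Delta^{16}/\gamma^4$. A fair rule can be computed in time polynomial in $D'$, and $T'$ has degree $Q\Delta^2$.*

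### 3.4 Size of the Gadget

**Theorem 3.6.** *Each of the following can be done in time polynomial in $D$.*

*(a) Randomly construct a format with $K$ layers and $\log D=O(K\log^2K)$, and a thread set that always satisfies (G1) and (G2). With probability at least $1/2$ it is a gadget with error $1/20$.*

*(b) Deterministically construct a gadget with $K$ layers, error $1/20$ and $\log D=O(K^{4.6})$.*

*Proof.* Start from Lemma 3.2 and double $t=\log K$ times. Use the subscript $i$ for the parameters after $i$ doublings. The error satisfies $\varepsilon_i+3\gamma=2^i\cdot5\gamma$, so $\varepsilon_t\le1/20$. Moreover,
$$\log D=K\log D_0+3\sum_{i=1}^t2^{t-i}\log Q_i.$$

In (a) we have $\Delta_i=2Q_i=2\cdot10^5K^4\Delta_{i-1}^2$. Hence $\log Q_i=O(2^i\log K)$ and $\log D=O(K\log^2K)$. Since $Q_i\ge K^4$, the failure probabilities add up to less than $1/2$ for large $K$. If a degree bound fails, we output no threads.

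In (b) we take $Q_i$ as small as possible. Then $\Delta_i=Q_i\Delta_{i-1}^2\le4\gamma^{-4}\Delta_{i-1}^{18}\le\Delta_{i-1}^{23}$ for large $K$. Hence $\log D=O(23^t\log K)=O(K^{4.6})$. ∎

## 4 Hardness of Approximation

### 4.1 Label Cover and a Code

An instance of *Label Cover* consists of a bipartite multigraph $(U,V,E)$, an alphabet $\Sigma$, and a set of *allowed* pairs in $\Sigma\times\Sigma$ for every edge. Its *value* is the largest fraction of edges that receive an allowed pair under one labeling of the vertices. In a *projection* instance, the label at one fixed side of an edge determines at most one allowed label at the other side. We use two known results.

- Moshkovitz and Raz [19] give a constant $\beta$ with the following property. For every $\delta=\delta(N)\ge1/\log N$, a 3SAT formula of size $N$ reduces in time $\mathrm{poly}(N,|\Sigma|)$ to a projection instance with $\log|\Sigma|\le(2/\delta)^\beta$. Its value is 1 if the formula is satisfiable, and at most $\delta$ otherwise.
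- Dinur and Steurer [6] show that the $t$-fold parallel repetition of a projection instance of value at most $\delta$ has value at most $(4\delta)^{t/4}$. Repetition preserves value 1 and raises the size and the alphabet size to the power $t$.

**Lemma 4.1.** *For large $N$, 3SAT reduces to distinguishing value 1 from value at most $(\log N)^{-5}$ in each of the following ways:*

*(i) in polynomial time with $\ln|\Sigma|\le(\log N)^\eta$, for any fixed $\eta\in(0,1)$;*

*(ii) in time $N^{O(\log\log N)}$ with $\ln|\Sigma|=O(\log\log N)$.*

*Proof.* For (i), assume $\beta\geq1$, take $\delta=(\log N)^{-\eta/(2\beta)}$, and repeat a sufficiently large constant number of times. For (ii), take $\delta=1/8$ and repeat $O(\log\log N)$ times. ∎

Replace each vertex of degree $d$ by $d$ copies. A *random edge* now means a random original edge with independently chosen random copies of its two ends. The value, measured with this distribution, is unchanged. Indeed, a labeling of the copies gives a random labeling of the original vertices with the same expected value. So we may assume that $|U|=|V|=m$ and that each end of a random edge is uniformly distributed.

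**Lemma 4.2.** *Let $K\ge2q\ln|\Sigma|$. In time $\mathrm{poly}(q^K,|\Sigma|)$ we can find words $c(\alpha)\in\{1,\dots,q-1\}^K$, for $\alpha\in\Sigma$, with the following property. For every $z\in[q]^K$ with at most $K/2$ zeros, the list*
$$\Lambda(z)=\{\alpha\in\Sigma:\ c_j(\alpha)\ne z_j\text{ for all }j\}$$
*has at most $K^2$ elements.*

*Proof.* Add the labels one at a time. Each time, choose the word that minimizes $\sum_z2^{|\Lambda(z)|}$, where $z$ ranges over the words with at most $K/2$ zeros.

A random word would enter a given list with probability at most $(1-\frac1{q-1})^{K/2}\le e^{-K/(2q)}\le1/|\Sigma|$. So each step multiplies the sum by at most $1+1/|\Sigma|$. The final sum is at most $e\,q^K$, and hence $|\Lambda(z)|\le K\log q+2\le K^2$. ∎

Take a format with $K$ layers and a thread set from Theorem 3.6. For a thread $w$, let $\Lambda(w)=\Lambda(z)$, where $z_j$ is the color of the box of $w$ in layer $j$.

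### 4.2 Constructing the Point Set

Put $H=m^2D^3$, $M=6KH$ and $\Gamma=MmD^2$. We use a grid of unit *cells* whose columns and rows are the following tuples, in lexicographic order:
$$\text{columns }(x,v,x',\sigma),\qquad\text{rows }(i,y',u,y,\tau).$$
Here $x,x'$ are $x$-strings, $y,y'$ are $y$-strings, $u\in U$, $v\in V$, $i\in[M]$, and $\sigma,\tau\in[mD]$. There are $H$ columns. Columns and rows are numbered from 0, and cell $(\xi,\zeta)$ is $[\xi,\xi+1]\times[\zeta,\zeta+1]$.

Each box $B$ of the gadget gives boxes of the grid, with the same layer and color.

- A *left box* consists of the cells with given $i,y',u$ and with $(x,y)\in B$.
- A *right box* consists of the cells with given $i,x,v$ and with $(x',y')\in B$.

Every cell lies in $2K$ boxes. Spell out the strings digit by digit, most significant first. Then the columns of a box are those with a given prefix, and so are its rows. In particular, a box is a rectangle.

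A *witness* is a tuple $(i,u,v,w,w')$ such that

- $w=(x,y)$ and $w'=(x',y')$ are threads with at most $K/2$ skips each, and
- some edge $uv$ has no allowed pair in $\Lambda(w)\times\Lambda(w')$.

We place the witness in the cell with column $(x,v,x',\sigma)$ and row $(i,y',u,y,\tau)$. Here $\sigma$ is the rank of $(u,y)$ and $\tau$ is the rank of $(v,x')$, both in *decreasing* lexicographic order. Different witnesses get different cells.

**Lemma 4.3.** *If two witnesses share a box, then one has the strictly smaller column and the other has the strictly smaller row.*

*Proof.* In a left box they agree on $i,y',u$. If their threads $w$ differ, then $x$ orders the columns and $y$ orders the rows, and (G1) applies. Otherwise they differ in $(v,x')$. This pair orders the columns, and $\tau$ orders the rows in the opposite way.

In a right box they agree on $i,x,v$. If their threads $w'$ differ, then (G1) applies. Otherwise $(u,y)$ orders the rows, and $\sigma$ orders the columns in the opposite way. ∎

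Let $W$ consist of the centers of the witness cells. Let $O$ consist of $W$ and of all cell corners that are not in the interior of an active box. To make the coordinates distinct, move each point $(\xi,\zeta)$ of $O$ to $(\xi+\delta\zeta,\zeta+\delta\xi)$. Here $\delta>0$ is so small that every coordinate grows by less than $\frac14$.

Points that were on a common vertical or horizontal line are now totally ordered by $\prec$. So Lemma 2.1 applies with $k\le2H+1$, and
$$2k\le M/K\le\Gamma/K.$$
Let $P$ be the polygon built from $(O,W)$. It has $\mathrm{poly}(m,D)$ vertices.

### 4.3 Instances of Value 1

**Lemma 4.4.** *If the Label Cover instance has value 1, then $\mathrm{opt}(P)\le3\Gamma$. This needs only (G1) and (G2).*

*Proof.* Let $A$ be a labeling that satisfies all edges. For each triple $(i,y',u)$, apply Lemma 3.1 to the word $c(A(u))$. For each resulting pair $(x,y)$, choose the center of one cell with these values of $x,i,y',u,y$. Likewise, for each triple $(i,x,v)$, apply the lemma to $c(A(v))$. For each resulting pair $(x',y')$, choose the center of one cell with these values of $x,v,x',i,y'$. This gives at most $2\Gamma$ points.

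Consider a witness $(i,u,v,w,w')$. The pair $(A(u),A(v))$ is allowed, so $A(u)\notin\Lambda(w)$ or $A(v)\notin\Lambda(w')$. In the first case, the left box $B$ of the witness in some layer $j$ has color $c_j(A(u))$. In the second case, its right box $B$ in some layer $j$ has color $c_j(A(v))$. Either way $B$ is active. By Lemma 3.1 it contains a chosen point $g$ whose column and row are strictly smaller than those of the witness.

Suppose that some $o\in O$ lies strictly between $g$ and the witness in the order $\prec$. Before the perturbation, $o$ was in the closed rectangle spanned by the two cell centers, and hence in the interior of $B$. So $o$ is not a cell corner. It is therefore another witness in $B$ whose column and row are both no larger, contrary to Lemma 4.3.

Thus $\mathrm{cov}(O,W)\le2\Gamma$, and Corollary 2.2 finishes the proof. ∎

### 4.4 Instances of Small Value

We first replace freely placed points by boxes.

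**Lemma 4.5.** *There is a set of at most $3K\cdot\mathrm{cov}(O,W)$ active boxes that together contain all witnesses.*

*Proof.* Let $g$ be a point of a smallest cover. We may assume that both of its coordinates are at least $-\frac14$. Assign $g$ to the cell $(\xi,\zeta)$ with $\xi=\lfloor g_x+\frac14\rfloor$ and $\zeta=\lfloor g_y+\frac14\rfloor$. A witness covered by $g$ lies in a cell $(\xi',\zeta')$ with $\xi'\ge\xi$ and $\zeta'\ge\zeta$.

The witnesses of one column are totally ordered by $\prec$, so $g$ covers at most one witness in column $\xi$. The same holds for row $\zeta$. For each of these at most two witnesses, select one active box containing it. Also select all active boxes that contain the cell $(\xi,\zeta)$. In total we select at most $2K+2\le3K$ boxes for $g$.

It remains to consider a covered witness with $\xi'>\xi$ and $\zeta'>\zeta$. Let $\pi$ be the longest common prefix of the columns $\xi$ and $\xi'$. Let $\xi^*$ be the first column that agrees with $\xi'$ on $\pi$ and on the next digit. Then $\xi<\xi^*\le\xi'$, and the longest common prefix of $\xi^*-1$ and $\xi^*$ is also $\pi$. Define $\zeta^*$ in the same way.

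If the corner $(\xi^*,\zeta^*)$ belonged to $O$, then after the perturbation it would lie strictly between $g$ and the witness. So it is interior to an active box. This box contains the columns $\xi^*-1$ and $\xi^*$. Hence its defining prefix is a prefix of $\pi$, and it contains the columns $\xi$ and $\xi'$. Likewise it contains the rows $\zeta$ and $\zeta'$. So this box was selected, and it contains the witness. ∎

**Lemma 4.6.** *Suppose that the thread set is a gadget with error $\varepsilon=1/20$, and that the Label Cover instance has value less than $1/(2K^4)$. Then $\mathrm{opt}(P)>(q-1)\Gamma/60$.*

*Proof.* Assume otherwise. By Corollary 2.2 and Lemma 4.5, there is a set $C$ of active boxes that contains all witnesses and has $|C|\le K(q-1)\Gamma/20$. Split it into the left boxes $C_L$ and the right boxes $C_R$.

For every triple $(i,y',u)$, the boxes of $C_L$ with these values form a set of gadget boxes. Let $\omega_{i,y',u}$ be the weighting that (G4) gives for this set. Define $\omega'_{i,x,v}$ from $C_R$ in the same way.

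Choose $i$, $x$ and $y'$ uniformly at random. Then choose threads as follows.

- For each $u\in U$, choose a thread $w_u$ with $x$-string $x$, taking each such thread $w$ with probability $\omega_{i,y',u}(w)$.
- For each $v\in V$, choose a thread $w'_v$ with $y$-string $y'$, taking each such thread $w'$ with probability $\omega'_{i,x,v}(w')$.

The loads are at most 1, so this is possible. With the remaining probability, the vertex gets no thread. Call a vertex *good* if it gets a thread with at most $K/2$ skips.

Let $u\in U$ be uniformly random. By (G4), it gets no thread with probability at most $\varepsilon$. Counting zero skips in that case, its expected number of skips is at most $2|C_L|/((q-1)\Gamma)+\varepsilon K$. By Markov's inequality, $u$ fails to be good with probability at most
$$3\varepsilon+\frac{4|C_L|}{K(q-1)\Gamma}.$$
The same bound holds for a random $v\in V$, with $C_R$ in place of $C_L$. So a random edge has an end that is not good with probability at most $6\varepsilon+\frac15=\frac12$. Fix all choices so that a random edge has two good ends with probability at least $\frac12$.

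Consider an edge $uv$ with two good ends. The thread $w_u$ has $x$-string $x$, and $w'_v$ has $y$-string $y'$. So, by the choice of the weightings, the cell of the tuple $(i,u,v,w_u,w'_v)$ lies in no box of $C$. This tuple is therefore not a witness. Hence the edge has an allowed pair in $\Lambda(w_u)\times\Lambda(w'_v)$.

Now label each good vertex with a random element of its list, and label all vertices without a non-empty list arbitrarily. By Lemma 4.2, each edge with two good ends is satisfied with probability at least $1/K^4$. So the value is at least $1/(2K^4)$, a contradiction. ∎

### 4.5 Choosing the Parameters

**Theorem 4.7.** *Consider rGuarding in orthogonal polygons with holes and with $n$ vertices.*

*(a) It is NP-hard to approximate within $(\log n)^{1/5}$.*

*(b) For every $\eta>0$, it has no polynomial-time $(\log n)^{1-\eta}$-approximation unless $\mathrm{NP}=\mathrm{ZPP}$.*

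*(c) For some $c>0$, it has no polynomial-time approximation within $c\log n/(\log\log n)^3$ unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(N^{O(\log\log N)})$.*

*This holds even for rectangles all of whose holes are squares or L-shapes.*

*Proof.* Start with a formula of size $N$, and apply Lemma 4.1. Let $L$ be its bound on $\ln|\Sigma|$, and set $q=\lfloor K/(2L)\rfloor$. We always take $K\le\log N$, so $(\log N)^{-5}<1/(2K^4)$ for large $N$. Lemmas 4.4 and 4.6 then separate satisfiable from unsatisfiable formulas by a factor $(q-1)/180$. Below, $K$ is rounded down to a power of two.

(a) Use Lemma 4.1(i) with exponent $0.005$, the deterministic gadget, and $K=(\log N)^{0.21}$. Then $\log D=o(\log N)$, so the reduction takes polynomial time and $\log n=O(\log N)$. The gap is $\Omega((\log N)^{0.205})$, which exceeds $(\log n)^{1/5}$ for large $N$.

(b) We may assume $\eta<1$. Use Lemma 4.1(i) with exponent $\eta/3$, the random gadget, and $K=(\log N)^{1-\eta/3}$. Again $\log D=o(\log N)$, and the reduction takes polynomial time. The gap is $\Omega((\log N)^{1-2\eta/3})$, which exceeds $(\log n)^{1-\eta}$ for large $N$.

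Run the supposed approximation algorithm, and accept if it uses at most $(q-1)\Gamma/60$ guards. Satisfiable formulas are always accepted, because Lemma 4.4 needs only (G1) and (G2). Unsatisfiable formulas are rejected with probability at least $1/2$. Hence $\mathrm{NP}\subseteq\mathrm{coRP}$, which implies $\mathrm{NP}=\mathrm{ZPP}$.

(c) Use Lemma 4.1(ii), the random gadget, and $K=\log N/\log\log N$. The reduction takes time $N^{O(\log\log N)}$, so $\log n=O(\log N\log\log N)$. The gap is $\Omega(\log N/(\log\log N)^2)=\Omega(\log n/(\log\log n)^3)$. ∎

### 4.6 Fractional Guards

A *fractional guard set* puts non-negative weights on finitely many points so that every point of $P$ is $r$-guarded by total weight at least 1. The next result needs no complexity assumption.

**Corollary 4.8.** *For infinitely many $n$, there is a polygon $P$ with $n$ vertices for which $\mathrm{opt}(P)$ is $\Omega(\log n/(\log\log n)^2)$ times the weight of some fractional guard set.*

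*Proof.* Take $q=2$ and a gadget from Theorem 3.6(a). Use the Label Cover instance with one edge, one label and no allowed pair. Then $\log n=O(K\log^2K)$, and Lemma 4.6 gives $\mathrm{opt}(P)>\Gamma/60$.

Consider the first $\Gamma$ points chosen in the proof of Lemma 4.4, for the word $(1,\dots,1)$. Every witness lies in at least $K/2$ active left boxes. By Lemma 3.1 and the argument of Lemma 4.4, it is covered by at least $K/2$ of these points. Give each point weight $2/K$ and move it into $P$ by Lemma 2.1(b). Give weight 1 to the guards of Lemma 2.1(c). The total weight is at most $3\Gamma/K$. ∎

## 5 Polygons with Few Holes

We now show that the lower bound is nearly tight, also as a function of $h$.

Through the interior of each hole, draw a vertical and a horizontal *cut line* that contain no vertex of $P$. The cut lines and the lines through the edges of $P$ divide $P$ into $O(n^2)$ rectangles, which we call *tiles*. A tile $g$ *sees* a tile $p$ if the bounding box of $g\cup p$ lies in $P$. This happens exactly when their centers $r$-guard each other, and then the center of $g$ $r$-guards all of $p$.

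Solve the linear program that puts minimum total weight $\tau^*$ on the tiles such that every tile is seen by weight at least 1. If a point $r$-guards the center of a tile $p$, then one of the at most four tiles containing that point sees $p$. Hence $\tau^*\le4\,\mathrm{opt}(P)$.

**Lemma 5.1.** *A guard set of size $O(\tau^*\log(1+\tau^*))$ can be found in polynomial time.*

*Proof.* For set systems of bounded VC-dimension, an $\varepsilon$-net turns a fractional hitting set of weight $\tau^*$ into a hitting set of size $O(\tau^*\log(1+\tau^*))$ in polynomial time [5, 9, 12]. So it suffices to show that, for any set $A$ of $k$ tile centers, only $\mathrm{poly}(k)$ subsets of $A$ arise as the set of guards of a tile center $p$.

The axis-parallel lines through $A$ form an arrangement with $O(k^2)$ faces of all dimensions. Fix the face containing $p$, and consider the points $g\in A$ with $g_x\ge p_x$ and $g_y\ge p_y$. Let $z_x$ be the least $x$-coordinate in $A$ that is at least $p_x$, and define $z_y$ similarly. The point $z$ depends only on the face, and
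$$R(p,g)=R(z,g)\ \cup\ \big([p_x,z_x]\times[p_y,g_y]\big)\ \cup\ \big([p_x,g_x]\times[p_y,z_y]\big).$$

Whether the first part lies in $P$ does not depend on $p$. The second part lies in $P$ exactly when $g_y$ is at most some threshold depending on $p$. The same holds for the third part and $g_x$. This leaves at most $(k+1)^2$ subsets per face and quadrant, and $O(k^{10})$ subsets in total. ∎

For the next lemma we use the structure theorem of Worman and Keil [22]. In a simple orthogonal polygon, join two pixels if one guard can $r$-guard both. The resulting graph is perfect, and the pixels of any clique are $r$-guarded by a single point. In a perfect graph, a cover by as many cliques as the independence number can be found in polynomial time [11].

**Lemma 5.2.** *A guard set of size at most $4\tau^*+h^2$ can be found in polynomial time.*

*Proof.* Put a guard at each of the at most $h^2$ points of $P$ where two cut lines cross. Let $p$ be a tile that is not entirely $r$-guarded by any one of them. If $g$ sees $p$, then their bounding box contains no such crossing. So it avoids all vertical cut lines or all horizontal cut lines.

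Cutting $P$ along the vertical cut lines gives simple polygons, since every hole is cut. We call them *pieces*. Cutting $P$ along the horizontal cut lines gives a second family of pieces. In one of the two pieces that contain $p$, tiles of total weight at least $\frac12$ see $p$ within that piece. Assign $p$ to it.

Consider one piece, and the subgraph induced by those of its pixels that contain an assigned tile. A point that $r$-guards an interior point of a pixel $r$-guards the whole pixel [3, Lemma A.1]. So no tile sees assigned tiles in two non-adjacent pixels. The independence number of the subgraph is therefore at most twice the weight in the piece, and we can guard the assigned tiles with that many points.

Each tile lies in two pieces, so all pieces together use at most $4\tau^*$ guards. ∎

If $\tau^*\ge h^2$, then Lemma 5.2 gives at most $5\tau^*$ guards. Otherwise Lemma 5.1 gives $O(\tau^*\log(h+2))$ guards. Taking the smaller of the two solutions, we obtain:

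**Theorem 5.3.** *In polygons with $h$ holes, rGuarding has a polynomial-time $O(\log(h+2))$-approximation. The solution also has at most $16\,\mathrm{opt}(P)+h^2$ guards.*

Since $h\le n$, Theorem 4.7(b) rules out the factor $(\log h)^{1-\eta}$ unless NP = ZPP.

## 6 Conclusion

We showed that holes take rGuarding from polynomial-time solvable to nearly as hard to approximate as Set Cover. Unless NP = ZPP, the best polynomial-time factor is $(\log h)^{1\pm o(1)}$.

Two gaps remain in the lower bound. Can the factor $o(\log n)$ be ruled out? Can the exponent $1-\eta$ be reached under $\mathrm P\ne\mathrm{NP}$ alone? For the latter it would suffice to compute fair rules deterministically with $Q$ as in Lemma 3.5(a).

We have not settled the other question of Biedl and Mehrabi [3], whether rGuarding can be solved exactly in polynomial time for a constant number of holes. Theorem 5.3 gives a constant-factor approximation in that case.

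## Appendix A: Finding Fair Rules

We prove Lemma 3.5. Note first that at most $Q\Delta^2$ candidates share a string $X$: there are $Q$ choices of $b$, and at most $\Delta$ choices each of $w$ and $w'$. The same holds for a string $Y$. This gives the degree bound in (b).

*Proof of Lemma 3.5(a).* Each candidate is kept with probability $1/\Delta^2$, and different indices are independent. Fix $C$ and a test $\theta$. Then $\Delta^2\sum_{T'}\omega_C\theta$ is a sum of independent terms, one for each index. By (3.1), each term lies between 0 and $\Delta^2/Q=10^{-5}K^{-4}$. The expectation of the sum is the second sum in (3.2), which is at most $D'$.

By the Chernoff bound, (3.2) fails with probability at most
$$2\exp\big(-\gamma^2\cdot10^5K^4D'/3\big)=2\exp(-10K^2D'/3).$$
There are at most $K^2D'$ boxes, and hence at most $2^{K^2D'}$ sets $C$. There are at most $2^{D'+2}$ tests. By the union bound, the rule fails to be fair with probability at most $e^{-K^2}$.

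The number of kept candidates with a given string is a sum of independent indicators with expectation at most $Q$. It exceeds $2Q$ with probability at most $e^{-Q/3}$. A union bound over the $D'$ strings $X$ and the $D'$ strings $Y$ finishes the proof. ∎

*Proof of Lemma 3.5(b).* Identify $[Q]$ with the field of $Q$ elements, written as bit vectors over $\mathbb F_2$. Identify $[\Delta]^2$ with the bit vectors of length $2\log\Delta$. Let $f$ assign to the index $(\kappa,x,y')$ the first $2\log\Delta$ bits of $(a+b)\lambda\rho$.

We need one estimate. Let $\chi$ be a non-trivial additive character of the field, and let $g_1,g_2,g_3$ take values in $[0,1]$. For independent uniform field elements, put
$$I=\mathbb E_{a,\lambda,\rho}\;g_1(a,\lambda)\,g_2(a,\rho)\,g_3(\lambda,\rho)\,\chi(a\lambda\rho).$$
Applying the Cauchy–Schwarz inequality over $(a,\rho)$ removes $g_2$:
$$I^2\le\mathbb E_{a,\lambda,\lambda'}\;g_1(a,\lambda)g_1(a,\lambda')\;\mathbb E_\rho\;g_3(\lambda,\rho)g_3(\lambda',\rho)\,\chi\big(a(\lambda+\lambda')\rho\big).$$
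A second application, over $(a,\lambda,\lambda')$, removes $g_1$. The four remaining factors $g_3$ do not depend on $a$, so
$$I^4\le\mathbb E_{\lambda,\lambda',\rho,\rho'}\Big|\mathbb E_a\,\chi\big(a(\lambda+\lambda')(\rho+\rho')\big)\Big|=\Pr[\lambda=\lambda'\text{ or }\rho=\rho']\le\frac2Q.$$

Now fix $C$, a test $\theta$, and the threads $w,w'$. Their contribution to the difference in (3.2) is
$$\frac1Q\sum_\kappa\omega_{a,b,\lambda,y'}(w)\;\omega'_{a,b,\rho,x}(w')\;\theta\cdot\big(\Delta^2\cdot\mathbf 1[(\kappa,w,w')\in T']-1\big).$$
The last factor is a signed sum of $\Delta^2-1$ terms $\chi((a+b)\lambda\rho)$, each with a non-trivial character $\chi$.

Every test is independent of $a$ or independent of $b$, since $Y$ does not contain $a$ and $X$ does not contain $b$. Suppose that $\theta$ is independent of $a$; the other case is symmetric. Fix $b$ and substitute a new variable for $a+b$. The first weight does not depend on $\rho$, the second does not depend on $\lambda$, and $\theta$ does not depend on the new variable. So the estimate applies, and the contribution is at most $Q^3\Delta^2(2/Q)^{1/4}$ in absolute value.

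There are at most $D^2\Delta^2$ pairs $w,w'$. The left side of (3.2) is therefore at most $D'\Delta^4(2/Q)^{1/4}\le\gamma D'$. ∎
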